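\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fr}{\mathfrak}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Almost K\"ahler structures on Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine all Riemannian symmetric spaces which carry a compatible
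  almost K\"ahler structure on some open subset, and all those which
  carry a non-K\"ahler one. The answer is read off from the
  multiplicities of Kostant's cascade of restricted roots. We also show
  that every local structure extends to the simply connected symmetric
  space, and we describe all structures whose Nijenhuis tensor has
  constant length. In particular, $\bC H^1\times\bC H^1$ has no local
  strictly almost K\"ahler structure, which answers a question of
  Apostolov and Dr\u aghici.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{almost K\"ahler structure} on a Riemannian manifold $(M,g)$ is
an orthogonal almost complex structure $J$ whose fundamental form
$\om=g(J\,\cdot\,,\cdot)$ is closed. It is called \emph{strict} if it is
not K\"ahler. Whether a given metric is K\"ahler is decided by its
holonomy group. No comparable criterion is known for almost K\"ahler
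structures, even locally, since $d\om=0$ is an overdetermined non-linear
system for $J$. Much of the interest in this system comes from
Goldberg's conjecture \cite{Go} that a compact Einstein manifold has no
strictly almost K\"ahler structure. We refer to \cite{AD} for a survey.

The symmetric spaces are the first metrics on which to test the
existence problem, and they have been studied one family at a time.
Spaces of compact type have no local strict structure, see \cite{HL}.
Real hyperbolic spaces of dimension at least four have no local almost
K\"ahler structure at all, by work of Olszak \cite{Ol}, Oguro and
Sekigawa \cite{OS1} and Armstrong \cite{Ar}. On the other hand, Oguro and
Sekigawa \cite{OS2} found a strict structure on $\bR H^3\times\bR$, and
Apostolov, Dr\u aghici and Moroianu \cite{ADM} found strict structures on
certain Hermitian symmetric spaces of non-compact type. For further
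symmetric or conformally flat examples see \cite{Og} and \cite{CDDHO},
and for Alekseevsky's Einstein examples on solvable groups see
\cite[14.100]{Be}. The problem was left open even in dimension four: it
is asked in \cite{AD} whether the Einstein metric of
$\bC H^1\times\bC H^1$ has a local strict structure.

In this article we solve the existence problem for all Riemannian
symmetric spaces, with no assumption on rank, irreducibility or the sign
of the curvature, and with no completeness or invariance assumption on
$J$. Write the simply connected space as $M=M_-\times\bR^d\times M_+$,
with $M_-$ of non-compact and $M_+$ of compact type. Let $r$ be the rank
of $M_-$, and let $m_1,\dots,m_\ell$ be the multiplicities of the roots
$\beta_1,\dots,\beta_\ell$ in its cascade. The result is that an open
subset of $M$ is almost K\"ahler if and only if
$\bR^{d+r-\ell}\times M_+$ is locally the product of the round spheres
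$S^{m_i-1}$ of radii $1/|\beta_i|$ with a K\"ahler symmetric space. In
that case there is a strict structure, unless $M_-$ is a product of
complex hyperbolic spaces. For example, $\mathrm{SL}(5,\bR)/\mathrm{SO}(5)$
and $\mathrm{SL}(3,\bC)/\mathrm{SU}(3)$ are strictly almost K\"ahler,
whereas no open subset of $\bR H^3\times\bR H^3$ is almost K\"ahler.

The main step, carried out in section \ref{reduction}, is a reduction to
homogeneous structures. We regard the components of $\om$ as functions on
the transvection group, which has a bi-invariant metric, in general
indefinite. A pointwise estimate shows that local structures extend to
$M$ and form a compact set. By a curvature identity of Gray and the
maximum principle, this set contains a structure for which the gradients
of all components are null and mutually orthogonal. Liouville's theorem,
applied along the flows of these gradients, then produces a transitive
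group of automorphisms.

In section \ref{classi} the equation $d\om=0$ is solved on an Iwasawa
group, one cascade root at a time. This gives all structures with
$|\nabla\om|$ constant and the existence criterion. Section \ref{strict}
deals with strict structures, and the appendix tabulates the data needed
to apply the criterion. We do not decide whether a space with a strict
homogeneous structure can have inhomogeneous ones as well.

\section{Preliminaries}

\subsection{Almost K\"ahler structures}

Let $(M,g,J,\om)$ be almost Hermitian. We extend $g=\ip{\cdot}{\cdot}$ and
all other tensors complex multilinearly. Let $V$ be the $\ii$-eigenbundle
of $J$ and $\pi=\frac12(1-\ii J)$ the projection onto it. For sections
$Z,W$ of $V$, the formula $\ip{\nu(Z,W)}{X}=\ip{\nabla_XZ}{W}$ defines a
skew-symmetric tensor $\nu$, and
\begin{equation}\label{nabla}
  (\nabla_X\om)(Z,W)=2\ii\,\ip{\nu(Z,W)}{X},\qquad
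  (\nabla_X\om)(Z,\bar W)=0 .
\end{equation}
Hence $d\om=0$ if and only if
\begin{equation}\label{cyclic}
  \nu(Z,W)\in\bar V,\qquad
  \ip{\nu(Z,W)}{X}+\ip{\nu(W,X)}{Z}+\ip{\nu(X,Z)}{W}=0
\end{equation}
for all $X,Z,W\in V$. We assume this from now on. Then $\om$ is harmonic,
the $\bar V$-component of the Lie bracket of $Z$ and $W$ is $-\nu(Z,W)$,
and
\begin{equation}\label{type}
  (\nabla_{\bar\pi X}\om)(\pi Z,W)=0
  \qquad\text{for arbitrary complex vectors }X,Z,W.
\end{equation}
Put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. As $V$ is isotropic and
parallel in the directions of $\bar V$, only the bracket term contributes
to the left-hand side of the following identity of Gray \cite{Gr}:
\begin{equation}\label{gray}
  \ip{R(\bar X,\bar Y)Z}{W}=\ip{\overline{\nu(X,Y)}}{\nu(Z,W)},
  \qquad X,Y,Z,W\in V .
\end{equation}
Its trace is the familiar relation
\begin{equation}\label{star}
  s^*-s=|\nabla\om|^2
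\end{equation}
between the $*$-scalar and the scalar curvature, see \cite[\S3.4]{AD}.
Two-forms are normed here so that $|\om|^2=\frac12\dim M$.

\subsection{Symmetric spaces}\label{symm}

Let $M=M_-\times\bR^d\times M_+=G/K$ be a simply connected symmetric
space with base point $o$. Here $G=G_-\times\bR^d\times G_+$ is the
transvection group, and any of the three factors may be trivial. Let
$\fr g=\fr k\oplus\fr p$ be the Cartan decomposition. The metric on
$\fr p=T_oM$ extends to a non-degenerate invariant form $B$ on $\fr g$
with $\fr k\perp\fr p$ and
\[
  \ip{R(X,Y)Z}{W}=-B([X,Y],[Z,W]).
\]
It is negative definite on $\fr k\cap\fr g_-$ and positive definite on
$\fr k\cap\fr g_+$. From now on, brackets are taken in $\fr g$. Gray's
identity becomes
\begin{equation}\label{gray2}
  B([\bar X,\bar Y],[Z,W])+\ip{\overline{\nu(X,Y)}}{\nu(Z,W)}=0 .
\end{equation}
In particular, every almost K\"ahler structure is K\"ahler if $M_-$ is a
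point.

We identify a tensor field $v$ with the function $x\mapsto(x^*v)_o$ on
$G$, and let $\fr g$ act by left-invariant vector fields. For fixed
$Z,W\in\fr p_\bC$, we write $\om_{ZW}$ for the function $\om(Z,W)$ on $G$.
The \emph{components} of $\nabla^k\om$ are the functions
$X_1\cdots X_k\,\om_{ZW}$, with \emph{arguments}
$X_1,\dots,X_k,Z,W\in\fr p_\bC$. An element of $\fr k$ acts on them
algebraically, by bracketing one argument at a time. Let $\cF_k$ be the
complex span of the components of $\om,\nabla\om,\dots,\nabla^k\om$.
Since $[\fr p,\fr p]\subset\fr k$, permuting $X_1,\dots,X_k$ changes a
component by an element of $\cF_{k-2}$.

Let $\Box$ and $\grad$ be the Laplacian and the gradient of the
bi-invariant metric $B$, and put $\Gamma(u,v)=B(\grad u,\grad v)$. For
$X\in\fr g$ we have $X\Box=\Box X$ and
\begin{equation}\label{leibniz}
  \Box(uv)=u\Box v+v\Box u+2\Gamma(u,v),\qquad
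  X\Gamma(u,v)=\Gamma(Xu,v)+\Gamma(u,Xv).
\end{equation}
On functions on $M$, the operator $\Box$ is
$\Delta=\operatorname{tr}\nabla^2$. On forms, $-\Box$ is the Hodge
Laplacian, because the curvature term in the Weitzenb\"ock formula is the
Casimir operator of $\fr k$ (Kuga's lemma, see \cite[II.2]{BW}). Thus $\om$
is real analytic and $\Box\cF_k=0$ for all $k$.

\begin{lemma}\label{gradients}
  Let $x\in G$ and let $X,Y,Z,W$ lie in the $\ii$-eigenspace $V$ of
  $J(x)$. Then, at $x$,
  \begin{align*}
    \grad\om_{Z\bar W}&=0, &
    \grad\om_{ZW}&=2\ii\,\bigl(\nu(Z,W)-[Z,W]\bigr),\\
    \Gamma(\om_{\bar X\bar Y},\om_{ZW})&=0, &
    \Gamma(\om_{XY},\om_{ZW})&=-4B([X,Y],[Z,W]).
  \end{align*}
\end{lemma}

\begin{proof}
  The $\fr p$-components of the gradients are given by \eqref{nabla}. For
  $T\in\fr k$ we have
  \[
    T\om_{ZW}=\om([T,Z],W)+\om(Z,[T,W])=-2\ii\,B(T,[Z,W]),
  \]
  and similarly $T\om_{Z\bar W}=0$. The second line follows from
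  \eqref{gray2} and the fact that $\bar V$ is isotropic.
\end{proof}

\subsection{The cascade}\label{cascade}

Let $NA$ be an Iwasawa subgroup of $G_-$, with restricted root system
$\Sigma\subset\fr a^*$ and $\fr n=\bigoplus_{\alpha>0}\fr g_\alpha$. Put
$r=\dim\fr a$, and let $K_0$ be the identity component of the centraliser
of $A$ in $K\cap G_-$. We identify $M_-$ with $NA$. The metric is then
left-invariant, and $\fr a$ and the root spaces are mutually orthogonal.
It equals $B$ on $\fr a$ and $-\frac12B(\cdot\,,\theta\,\cdot)$ on $\fr n$,
where $\theta$ is the Cartan involution.

Put $\Sigma_1=\Sigma$. As long as $\Sigma_i$ is non-empty, let $\beta_i$ be
the highest root of an irreducible component of $\Sigma_i$ and put
$\Sigma_{i+1}=\Sigma_i\cap\beta_i^\perp$. The orthogonal roots
$\beta_1,\dots,\beta_\ell$ obtained in this way form the \emph{cascade}
\cite{Ko}. Let $H_i\in\fr a$ be dual to $\beta_i$, and put
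\[
  \fr b=\operatorname{span}(H_1,\dots,H_\ell),\qquad
  \fr z_i=\fr g_{\beta_i},\qquad m_i=\dim\fr z_i .
\]
A positive root $\alpha\ne\beta_i$ of $\Sigma_i$ satisfies
$2\ip{\alpha}{\beta_i}/|\beta_i|^2\in\{0,1\}$. Let $\fr v_i$ be the sum of
the $\fr g_\alpha$ for which the value is $1$, so that
$\fr n=\bigoplus_i(\fr z_i\oplus\fr v_i)$. The following properties of this
decomposition are well known, compare \cite{Kor} and \cite{Wo}.

\begin{lemma}\label{layers}
  \begin{enumerate}[(i)]
  \item $[\fr z_i,\fr n]\subset\fr v_1\oplus\dots\oplus\fr v_{i-1}$.
  \item For $Z\in\fr z_i$, define $j_Z\in\operatorname{End}\fr n$ by
    $\ip{j_ZU}{U'}=\ip{Z}{[U,U']}$. Then $j_Z$ vanishes on
    $\fr v_i^\perp$, and $j_Z^2=-|\beta_i|^2|Z|^2$ on $\fr v_i$.
  \item If $m_i\ge2$, a connected subgroup of $K_0$ acts transitively on
    the unit sphere of $\fr z_i$ and trivially on the other $\fr z_j$.
  \end{enumerate}
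\end{lemma}

\begin{proof}
  Let $\alpha$ be a positive root. If $\alpha\in\Sigma_i$, then
  $\alpha+\beta_i$ is not a root. If
  $\alpha\in\Sigma_j\setminus\Sigma_{j+1}$ with $j<i$, then $\alpha$ and
  $\alpha+\beta_i$ have the same products with $\beta_1,\dots,\beta_j$. So
  the latter can only be a root of $\fr v_j$. This gives (i).

  If two positive roots add up to $\beta_i$, taking products with
  $\beta_1,\dots,\beta_i$ in turn shows that both are roots of $\fr v_i$.
  For $U\in\fr v_i$, the invariance of $B$ gives $j_ZU=[Z,\theta U]$. Since
  $[Z,U]=0$, we get $j_Z^2U=[[Z,\theta Z],U]=-2|Z|^2[H_i,U]$. This gives
  (ii).

  For orthonormal $Z,Z'\in\fr z_i$, the element $[Z',\theta Z]$ of $\fr k_0$
  maps $Z$ to a non-zero multiple of $Z'$. It commutes with $\fr z_j$ for
  $j\neq i$, as $\beta_i\pm\beta_j$ are not roots. This gives (iii).
\end{proof}

\section{Reduction to homogeneous structures}\label{reduction}

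\subsection{Extension of local structures}

Let $\cA$ be the set of almost K\"ahler structures defined on all of $M$,
with the topology of smooth convergence on compact sets.

\begin{proposition}\label{extension}
  There is a constant $c>0$, depending only on $M$, such that every almost
  K\"ahler structure on a connected open subset of $M$ satisfies
  \begin{equation}\label{bound}
    |\nabla^k\om|\le c^k\,k!\,|\om|\qquad\text{for all }k.
  \end{equation}
  Every such structure extends to $M$, and $\cA$ is compact.
\end{proposition}

\begin{proof}
  Put $v_j=\nabla^j\om$. The equation $\Box v_j=0$ reads
  $\operatorname{tr}\nabla^2v_j=-C_jv_j$, where $C_j$ is the Casimir
  operator of $(\fr k,B)$ on $(\fr p^*)^{\otimes j}\otimes\Lambda^2\fr p^*$.
  This operator is symmetric and commutes with all $K$-equivariant
  endomorphisms. Its norm is at most $d_j=c^2(j+1)^2$ for a suitable $c$.
  If $T$ is equivariant, symmetric and non-negative, and $j\le k$, then
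  \[
    (\tfrac12\Delta+d_k)\ip{Tv_j}{v_j}
    =\ip{(1\otimes T)v_{j+1}}{v_{j+1}}+\ip{T(d_k-C_j)v_j}{v_j},
  \]
  and the two endomorphisms on the right have the same three properties.
  By induction on $k$,
  \[
    \prod_{i<k}(\tfrac12\Delta+d_i)\,|\om|^2
    =|v_k|^2+\sum_{j<k}\ip{T_jv_j}{v_j}
    \qquad\text{with }T_j\ge0 .
  \]
  As $|\om|$ is constant, the left-hand side is $c^{2k}k!^2|\om|^2$. This
  proves \eqref{bound}.

  By \eqref{bound}, the Taylor series of $X\mapsto\om(x\exp X)$ at
  $0\in\fr p$ converges for $|X|<1/c$. So every germ extends analytically
  to a ball of a fixed radius. The extension is almost K\"ahler, since the
  defining equations are analytic. A germ can therefore be continued along
  every path, and it extends to $M$ because $M$ is simply connected.
  Compactness follows from \eqref{bound} and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Structures with $|\nabla\om|$ constant}

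The next formula is of the type found by Sekigawa \cite{Se}; see
\cite{ADM} for the pointwise formula on a general almost K\"ahler
manifold. On a symmetric space its right-hand side has a sign.

\begin{lemma}\label{super}
  Let $Z_1,\dots,Z_n$ be a unitary basis of $V$. Then
  \[
    \Delta|\nabla\om|^2=-32\sum_{a<b,\;p<q}
    \bigl|\ip{R(Z_a,Z_b)Z_p}{Z_q}\bigr|^2 .
  \]
  Consequently, the closure of every $G$-orbit in $\cA$ contains a
  structure with $|\nabla\om|$ constant.
\end{lemma}

\begin{proof}
  We have $s^*=2B(\mu,\mu)$, where
  $\mu=\sum_{a<b}\om(e_a,e_b)[e_a,e_b]$ for an orthonormal basis $(e_a)$ of
  $\fr p$. Fix $x\in G$ and a unitary basis of $V$ at $x$. In terms of this
  fixed basis,
  \[
    \mu=\sum_{a<b}\bigl(\om_{Z_aZ_b}[\bar Z_a,\bar Z_b]
    +\om_{\bar Z_a\bar Z_b}[Z_a,Z_b]\bigr)
    +\sum_{a,b}\om_{Z_a\bar Z_b}[\bar Z_a,Z_b].
  \]
  Since $\Box\mu=0$, equation \eqref{leibniz} and Lemma \ref{gradients}
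  give
  \[
    \Box B(\mu,\mu)=-16\sum_{a<b,\;p<q}|B([Z_a,Z_b],[Z_p,Z_q])|^2
  \]
  at $x$. The formula now follows from \eqref{star}.

  The closure of an orbit is compact and $G$-invariant. Choose $\om$ in it
  with $|\nabla\om|^2(o)$ minimal. Then the superharmonic function
  $|\nabla\om|^2$ attains its minimum on $M$, so it is constant.
\end{proof}

We call a subspace $\fr h\subset\fr g$ \emph{coisotropic} if
$\fr h^\perp\subset\fr h$ with respect to $B$. A connected subgroup with
coisotropic Lie algebra is transitive on $M$. Indeed, $B$ is positive on
$\Ad_x\fr p$, so
\[
  (\fr h+\Ad_x\fr k)^\perp=\fr h^\perp\cap\Ad_x\fr p=0
\]
for all $x\in G$, and every orbit is open.

In the following proof, derivatives are moved from one factor of $\Gamma$
to the other as in Calabi's rigidity theorem \cite{Ca}. This handles the
terms of mixed type. The terms of pure type are handled by boundedness.

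\begin{proposition}\label{coiso}
  Let $\om\in\cA$, and suppose that $\ip{R(X,Y)Z}{W}=0$ for all
  $X,Y,Z,W\in V$ at every point. Then the Lie algebra $\fr h$ of the
  stabiliser of $\om$ in $G$ is coisotropic.
\end{proposition}

\begin{proof}
  We first show that $\Gamma(\cF_0,\cF_k)=0$ on $G$ for all $k$. For $k=0$
  this is Lemma \ref{gradients}. Let $k\ge1$ and assume that
  $\Gamma(\cF_0,\cF_{k-1})=0$.

  Fix $x\in G$, let $V\subset\fr p_\bC$ be the $\ii$-eigenspace of $J(x)$,
  and put $L=\{y\in G: J(y)=J(x)\}$. Choose a unitary basis $(Z_a)$ of $V$.
  Let $q$ be the vector formed by the components of $\nabla^k\om$ with all
  arguments in this basis. We call a function \emph{good} if it agrees on
  $L$ with a complex polynomial in the entries of $q$ and elements of
  $\cF_{k-1}$. The entries of $\bar q$ are not allowed.

  \emph{Step 1. A component of $\nabla^k\om$ whose arguments lie in
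  $V\cup\bar V$, and are not all of the same type, agrees on $L$ with a
  polynomial in elements of $\cF_{k-1}$.}
  Write it as $X_1\cdots X_k\om_{ZW}$. After permuting the $X_i$ and
  exchanging $Z$ and $W$, we may assume that $X_k$ and $Z$ have different
  types. Regard \eqref{type}, or its conjugate, as an identity on $G$ for
  the fixed vectors $X_k,Z,W$, and apply $X_1\cdots X_{k-1}$. On $L$, the
  term in which no derivative falls on $\pi$ or $\bar\pi$ is the given
  component. The other terms involve at most $k-1$ derivatives of $\om$ in
  each factor.

  It follows that a component of $\nabla^k\om$ is good as soon as one of
  its arguments lies in $V$. Now let $u=\om_{Z'W'}$ with fixed $Z',W'\in V$,
  and consider the complex vector field $S=\grad u$. Let
  $v=X_1\cdots X_k\om_{ZW}$ be an entry of $q$.

  \emph{Step 2. The function $Sv$ is good.}
  On $L$ we have $S=\sum_a(Z_au)\bar Z_a-2\ii[Z',W']$ by Lemma
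  \ref{gradients}, and the coefficients $Z_au$ are good. The element
  $[Z',W']$ of $\fr k_\bC$ changes one argument of $v$ at a time, so
  $[Z',W']v$ is good. Finally,
  \[
    \bar Z_av\equiv X_1\cdots X_k\bar Z_a\om_{ZW}\mod\cF_{k-1}.
  \]
  Apply $X_1\cdots X_k$ to \eqref{type} for the vectors $\bar Z_a,Z,W$. On
  $L$, this expresses the right-hand side as a polynomial in components of
  order at most $k$. Each component of order $k$ which occurs has $X_1$ or
  $W$ among its arguments, and is therefore good.

  \emph{Step 3. The function $\bar Sv$ vanishes on $L$.}
  Write $v=X_1v'$ with $v'\in\cF_{k-1}$. By \eqref{leibniz} and the
  induction hypothesis, $\bar Sv=-\Gamma(X_1\bar u,v')$. Take the gradient
  of the identity $(\nabla_{\pi X_1}\om)(\bar\pi\bar Z',\bar W')=0$. At each
  point of $L$, it shows that $\grad(X_1\bar u)$ is a linear combination of
  gradients of elements of $\cF_0$. So the induction hypothesis applies
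  once more.

  \emph{Step 4.} For $z\in\bC$, let $\gamma_z$ be the integral curve of the
  real vector field $zS+\bar z\bar S$ with $\gamma_z(0)=x$. It is defined
  for all time, because the field has bounded coefficients in a
  left-invariant frame by \eqref{bound}. By the induction hypothesis, the
  elements of $\cF_{k-1}$ are constant along $\gamma_z$. In particular,
  $\gamma_z$ stays in $L$. By Steps 2 and 3,
  \[
    \frac{d}{dt}\,q(\gamma_z(t))=z\,\Lambda\bigl(q(\gamma_z(t))\bigr)
  \]
  for a complex polynomial map $\Lambda$ which depends on neither $z$ nor
  $t$. Hence $z\mapsto q(\gamma_z(1))$ is an entire function. It is bounded
  by \eqref{bound}, so it is constant. Thus $q$ and $\bar q$ are constant
  along all the curves $\gamma_z$, and by Step 1 so is every element of
  $\cF_k$. Therefore $S$ and $\bar S$ annihilate $\cF_k$ at $x$. By Lemma
  \ref{gradients}, vectors of this form span the gradients of $\cF_0$ at
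  $x$. This completes the induction.

  By \eqref{leibniz}, we now have $\Gamma(\cF_j,\cF_k)=0$ for all $j$ and
  $k$. So the gradients of all these functions at the identity span an
  isotropic subspace of $\fr g_\bC$, the complexification of some
  $\fr u\subset\fr g$. An element $X\in\fr g$ lies in $\fr h$ if and only if
  the right-invariant field $X^R$ annihilates $\cF_0$. This field commutes
  with the left-invariant ones, and $\om$ is analytic. So the condition
  holds if and only if $X^Rv$ vanishes at the identity for all
  $v\in\bigcup_k\cF_k$. This means that $\fr h=\fr u^\perp$.
\end{proof}

\section{Classification of symmetric spaces admitting an almost K\"ahler
structure}\label{classi}

\subsection{Standard structures}

A choice of Iwasawa subgroup identifies $M$ with $N\times P$, where
\[
  P=\fr a\times\bR^d\times M_+ .
\]
We regard the roots as parallel one-forms on $P$. Let $\vartheta$ be the
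$\fr n$-component of the Maurer--Cartan form of $NA$. It identifies each
tangent space of $M$ isometrically with $\fr n\oplus TP$. For a map
$\xi=\sum\xi_\alpha\colon P\to\fr n$ and a closed two-form $\om_P$ on $P$,
consider the closed form
\begin{equation}\label{ansatz}
  \om=d\ip{\xi}{\vartheta}+\om_P .
\end{equation}
Its restriction to $TP$ is $\om_P$. By the Maurer--Cartan equation,
\begin{equation}\label{values}
  \om(Y,U)=\ip{d\xi_\alpha(Y)-\alpha(Y)\xi_\alpha}{U},\qquad
  \om(U,U')=-\ip{\xi}{[U,U']}
\end{equation}
for $Y\in TP$, $U\in\fr g_\alpha$ and $U'\in\fr n$.

Let $S_i$ be a connected component of the sphere of radius $1/|\beta_i|$ in
$\fr z_i$, and let $\tilde S_i$ be its universal cover. Thus $\tilde S_i$ is
a point if $m_i=1$, a line if $m_i=2$, and a round sphere if $m_i\ge3$.

\begin{definition}
  Suppose that we are given an isometry
  \begin{equation}\label{splitting}
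    P\cong\fr b\times\tilde S_1\times\dots\times\tilde S_\ell\times Q,
  \end{equation}
  whose first component is the orthogonal projection to $\fr b$, and a
  K\"ahler form $\om_Q$ on the symmetric space $Q$. Let
  $\zeta_i\colon P\to S_i\subset\fr z_i$ be the projections. We call
  \[
    \om=d\ip{\zeta_1+\dots+\zeta_\ell}{\vartheta}+\om_Q
  \]
  a \emph{standard structure}.
\end{definition}

\begin{lemma}\label{standard}
  A standard structure is almost K\"ahler, and its stabiliser in $G$ is
  transitive on $M$.
\end{lemma}

\begin{proof}
  By \eqref{values} and Lemma \ref{layers}(ii), the subspaces $TQ$,
  $\fr v_i$ and $\fr z_i\oplus\bR H_i\oplus T\tilde S_i$ are mutually
  orthogonal for both $g$ and $\om$. On $\fr v_i$, the form belongs to the
  orthogonal complex structure $-j_{\zeta_i}$. On the last subspace, it
  pairs $\bR H_i\oplus T\tilde S_i$ with $\fr z_i$ through the isometry
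  $d\zeta_i-\beta_i\otimes\zeta_i$. So $\om$ is almost K\"ahler.

  The form is invariant under $N$. The group $A\times\bR^d\times G_+$
  preserves $\vartheta$ and induces all transvections of $P$. The group
  $K_0$ acts trivially on $P$ and by $\Ad$ on $\vartheta$. Transvections of
  $\fr b\times Q$ preserve $\om$. By Lemma \ref{layers}(iii), the effect of
  a transitive group of motions of $\tilde S_i$ can be compensated by
  elements of $K_0$.
\end{proof}

For example, $M_-=\bR H^{m+1}$ has $\ell=1$ and $m_1=m$, and we obtain a
structure on the conformally flat product $\bR H^{m+1}\times S^{m-1}$. For
$m=2$ the underlying space is that of \cite{OS2}. For general $m$, compare
\cite[\S6]{Nu}.

\subsection{The classification}

\begin{lemma}\label{iwasawa}
  If $\fr h\subset\fr g$ is a coisotropic subalgebra, then
  $\fr n\subset\fr h$ for a suitable Iwasawa subgroup. Moreover,
  $\fr h\cap\fr n^\perp$ is the Lie algebra of a subgroup of
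  $K_0AN\times\bR^d\times G_+$ which is transitive on $M$.
\end{lemma}

\begin{proof}
  Let $\hat{\fr h}$ be the algebraic hull of the projection of $\fr h$ to
  $\fr g_-\oplus\fr g_+$, and let $\hat H$ be the corresponding connected
  subgroup of the adjoint group. We use the following classical facts, for
  which see \cite{Mo} and \cite{OV}. A linear Lie algebra and its algebraic
  hull have the same derived algebra. The identity component of a real
  algebraic group is the product of a connected subgroup $T$, triangular
  over $\bR$, and a compact subgroup. A connected triangular subgroup of
  the adjoint group is conjugate to a subgroup of $NA$.

  The group $\hat H$ is transitive on $M_-$, and its compact subgroups have
  fixed points there. So its triangular factor $T$ is transitive on $M_-$,
  and we may assume that $T=NA$. Then
  $\fr n=[\fr a,\fr n]\subset[\hat{\fr h},\hat{\fr h}]=[\fr h,\fr h]$.

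  Finally, $\fr n^\perp$ is the Lie algebra of
  $K_0AN\times\bR^d\times G_+$. The subalgebra $\fr h\cap\fr n^\perp$ is
  coisotropic, since its orthogonal space $\fr h^\perp+\fr n$ is isotropic.
\end{proof}

\begin{theorem}\label{structures}
  Let $\om$ be an almost K\"ahler structure on a connected open subset of a
  simply connected symmetric space $M$. Then $\om$ extends to $M$, and the
  following conditions are equivalent.
  \begin{enumerate}[(i)]
  \item The function $|\nabla\om|$ is constant.
  \item $\ip{R(X,Y)Z}{W}=0$ for all vectors $X,Y,Z,W$ of type $(1,0)$.
  \item The structure is standard.
  \item The stabiliser of $\om$ in $G$ is transitive on $M$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The extension is given by Proposition \ref{extension}. Lemma \ref{super}
  shows that (i) implies (ii), Lemma \ref{standard} shows that (iii)
  implies (iv), and (iv) clearly implies (i). So assume (ii). By
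  Proposition \ref{coiso} and Lemma \ref{iwasawa}, the form $\om$ is
  invariant under a transitive group $H$ with
  $N\subset H\subset K_0AN\times\bR^d\times G_+$.

  \emph{Step 1. The form $\om$ is given by \eqref{ansatz}, and every
  $\xi_\alpha$ has constant length.}
  Choose $E\in\fr a$ with $\alpha(E)>0$ for all positive roots. It defines
  an $H$-invariant vector field on $N\times P$. Up to a one-form on $P$, we
  have $\iota_E\om=\ip{\eta}{\vartheta}$ for a bounded map
  $\eta\colon P\to\fr n$. The equation
  $d\xi_\alpha(E)-\alpha(E)\xi_\alpha=\eta_\alpha$ has the unique bounded
  solution
  \[
    \xi_\alpha(p)=-\int_0^\infty e^{-t\alpha(E)}\eta_\alpha(p+tE)\,dt .
  \]
  By uniqueness, $\ip{\xi_\alpha}{\vartheta}$ is $H$-invariant. Hence it is
  smooth and has constant length. The form $\om'=\om-d\ip{\xi}{\vartheta}$
  is closed and $H$-invariant, and in particular bounded. By construction
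  $\iota_E\om'$ is a form on $P$, and therefore so is the Lie derivative of
  $\om'$ along $E$. A coefficient $f$ of $\om'$ which involves $\vartheta$
  thus satisfies $df(E)=\lambda f$, where $\lambda>0$ is of the form
  $\alpha(E)$ or $\alpha(E)+\alpha'(E)$. Being bounded, $f$ vanishes. So
  $\om'$ is a form $\om_P$ on $P$.

  \emph{Step 2. Put $\zeta_i=\xi_{\beta_i}$. Then $\xi=\sum\zeta_i$,
  $|\zeta_i|=1/|\beta_i|$ and $J\fr z_i\subset TP$.}
  Assume inductively that $\xi$ has no component in
  $\fr v_1,\dots,\fr v_{i-1}$. By Lemma \ref{layers}(i) and \eqref{values},
  $\om(\fr z_i,\fr n)=0$. So $J\fr z_i\subset TP$, and
  \begin{equation}\label{JZ}
    -\ip{JZ}{Y}=\ip{d\zeta_i(Y)-\beta_i(Y)\zeta_i}{Z},
    \qquad Z\in\fr z_i,\ Y\in TP .
  \end{equation}
  In particular, the constant $|\zeta_i|$ is not zero. Taking $Z=\zeta_i$
  gives $J\zeta_i=|\zeta_i|^2H_i$, so $|\zeta_i|=1/|\beta_i|$ and
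  $JH_i\in\fr z_i$. It follows that $\om(H_i,\fr v_i)=0$. For a root $\alpha$
  of $\fr v_i$, this says that
  $d\xi_\alpha(H_i)=\frac12|\beta_i|^2\xi_\alpha$. As $\xi_\alpha$ has
  constant length, it vanishes.

  \emph{Step 3. The splitting of $P$.} Consider
  \[
    \Phi=(\mathrm{pr}_{\fr b},\zeta_1,\dots,\zeta_\ell)\colon
    P\longrightarrow\fr b\times S_1\times\dots\times S_\ell .
  \]
  By \eqref{JZ}, the adjoint of $d\zeta_i$ is $-J$ on
  $\zeta_i^\perp\subset\fr z_i$, and we have seen that
  $J\zeta_i\in\bR H_i$. So $\Phi$ is a Riemannian submersion with
  horizontal distribution $\mathcal H=\bigoplus J\fr z_i$. By Step 2 and
  \eqref{values}, $J$ preserves each $\fr v_i$. Hence it preserves
  $\fr n\oplus\mathcal H$ and its orthogonal complement, the vertical
  distribution of $\Phi$. Thus $\om_P$ has kernel $\mathcal H$ and is almost
  K\"ahler on the fibres.

  As $\om_P$ is closed, $\mathcal H$ is integrable and horizontal transport
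  preserves the volume form of the fibres. So the fibres are minimal. Since
  $\mathcal H$ is integrable, their shape operator $\sigma$ in the direction
  of a horizontal geodesic $\gamma$ satisfies the Riccati equation
  \[
    \sigma'+\sigma^2+R(\cdot\,,\dot\gamma)\dot\gamma=0
  \]
  on vertical vectors. The space $P$ has non-negative curvature and
  $\operatorname{tr}\sigma=0$, so taking traces gives $\sigma=0$. Both
  distributions are therefore totally geodesic, and hence parallel. The de
  Rham theorem yields an isometry \eqref{splitting} under which the
  $\zeta_i$ are the projections. The form $\om_P$ is the pull-back of an
  almost K\"ahler form on $Q$. This form is K\"ahler by \eqref{gray2}, as
  $Q$ has no factor of non-compact type.
\end{proof}

We define the \emph{excess} of $M_-$ by
\[
  e(M_-)=r-\ell-\#\{i: m_i=2\}.
\]
It is additive under products, and its values are listed in the appendix.

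\begin{theorem}\label{existence}
  Let $M=M_-\times\bR^d\times M_+$ be a simply connected symmetric space.
  Some non-empty open subset of $M$ admits an almost K\"ahler structure if
  and only if
  \begin{enumerate}[(a)]
  \item the integer $d+e(M_-)$ is even and non-negative, and
  \item $M_+$ is the product of the round spheres $S^{m_i-1}$ of radius
    $1/|\beta_i|$, one for each $i$ with $m_i\ge3$, and a Hermitian
    symmetric space, possibly a point.
  \end{enumerate}
  In this case $M$ admits a homogeneous almost K\"ahler structure.
\end{theorem}

\begin{proof}
  By the uniqueness of the de Rham decomposition, (a) and (b) hold if and
  only if there is an isometry \eqref{splitting} with $Q$ K\"ahler. The flat
  factor of $Q$ then has dimension $d+e(M_-)$. So the conditions are
  sufficient by Lemma \ref{standard}. Conversely, if there is a local
  structure, then $\cA$ is non-empty by Proposition \ref{extension}. It
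  contains a structure with $|\nabla\om|$ constant by Lemma \ref{super},
  and this structure is standard by Theorem \ref{structures}.
\end{proof}

\section{Classification of symmetric spaces admitting a strictly almost
K\"ahler structure}\label{strict}

The structure produced by Lemma \ref{super} is a limit, so it could be
K\"ahler although the original one is strict. We need a separate argument
for the spaces on which all standard structures are K\"ahler. It reduces to
the following four-dimensional case.

\begin{lemma}\label{four}
  Let $M$ be $\bC H^2$, or a product of two simply connected surfaces of
  constant curvatures $-\kappa_1,-\kappa_2\le0$. Then every almost K\"ahler
  structure on $M$ which has the same orientation as a K\"ahler structure
  $\om_0$ is K\"ahler.
\end{lemma}

\begin{proof}
  We may assume that $M$ is not flat, and we write $s=-4\lambda^2$ with
  $\lambda>0$. The function $h=\frac12\ip{\om}{\om_0}$ is harmonic. The form
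  $\om-h\om_0$ has type $(2,0)+(0,2)$ for $\om_0$, so the curvature operator
  annihilates it. Hence $s^*=h^2s$, and \eqref{star} gives
  \[
    |\nabla\om|^2=4\lambda^2(1-h^2).
  \]
  Complete $\om$ to a local orthogonal frame $\om,\phi_1,\phi_2$ of self-dual
  forms of equal length. By \eqref{type},
  $\nabla\om=a\otimes\phi_1\pm Ja\otimes\phi_2$ for a one-form $a$. So
  $|\nabla\om|^2=4|a|^2$ and $|dh|^2=(1-h^2)|a|^2$, that is,
  $|dh|=\lambda(1-h^2)$.

  Suppose that $\om$ is strict. Then $|h|<1$ at some point, and by the last
  equation at every point. The function
  $\varrho=\lambda^{-1}\operatorname{artanh}h$ satisfies
  \[
    |d\varrho|=1,\qquad\Delta\varrho=2\lambda\tanh(\lambda\varrho).
  \]
  Let $\gamma$ be a gradient line of $\varrho$, and let $\delta$ be the
  distance from $\gamma(0)$. The function $\delta-\varrho$ is minimal along
  $\gamma([0,\infty))$. So $\Delta\varrho\le\Delta\delta$ at $\gamma(t)$ for
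  $t>0$, and letting $t\to\infty$ we get
  \[
    \sqrt{-s}=2\lambda\le
    \operatorname{tr}\sqrt{-R(\cdot\,,\dot\gamma)\dot\gamma}\,.
  \]
  For $\bC H^2$ with holomorphic sectional curvature $-4$, this reads
  $\sqrt{24}\le4$. For a product, the left-hand side is
  $\sqrt{2(\kappa_1+\kappa_2)}$ and the right-hand side is at most
  $\sqrt{\kappa_1+\kappa_2}$. Both cases are contradictory.
\end{proof}

\begin{proposition}\label{rigid}
  If $M_-$ is a product, possibly empty, of complex hyperbolic spaces
  $\bC H^{n}$, $n\geq1$, then every almost K\"ahler structure on $M$ is
  K\"ahler.
\end{proposition}

\begin{proof}
  For a given Iwasawa subgroup, $\bC H^n$ has just two standard structures,
  and they differ by a sign. By Theorem \ref{structures}, they are the two
  K\"ahler structures. It follows that all standard structures on $M$ are
  K\"ahler.

  \emph{Step 1. Reduction to non-positive curvature.}
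  Let $\om\in\cA$. By Lemma \ref{super}, a limit $\om'$ of translates of
  $\om$ is K\"ahler. Let $\dim M_+=2p$. The integral of $\om^p$ over a slice
  $\{y\}\times M_+$ does not depend on $y$ and is unchanged by translating
  $\om$. So it equals the integral of $\om'^{\,p}$, which is
  $p!\operatorname{vol}(M_+)$. By the equality case of Wirtinger's
  inequality, $J$ preserves $TM_+$. Since $\om$ is closed, it is then the
  product of structures on $M_-\times\bR^d$ and on $M_+$. The second is
  K\"ahler. We may therefore assume that $M_+$ is a point, so that $B$ is
  negative definite on $\fr k$.

  \emph{Step 2. The values of $J$ form complex orbits.}
  Let $\mathcal J$ be the projective manifold of maximal isotropic subspaces
  of $\fr p_\bC$. We regard $J$ as the map $G\to\mathcal J$ given by its
  $\ii$-eigenspace. The values of all structures in $\cA$ form a compact set
  $\mathcal J_0\subset\mathcal J$. In $T_V\mathcal J=\Lambda^2V^*$, the
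  derivative of $J$ along $X\in\fr p$ and the infinitesimal action of
  $T\in\fr k_\bC$ are given by
  \[
    (Z,W)\mapsto\ip{X}{\nu(Z,W)}\qquad\text{and}\qquad
    (Z,W)\mapsto B(T,[Z,W]).
  \]
  By \eqref{gray2}, the assignment $[Z,W]\mapsto\nu(Z,W)$ is a well-defined
  isometric embedding of $[V,V]$ in $\bar V$. Hence the image of $dJ$ is
  exactly the tangent space of the orbit $K_\bC V$, and every $dJ(X)$ is the
  action of some $T$ of norm at most a constant times $|X|$.

  This has two consequences. First, along a path in $G$ we have
  $\dot V=T(t)\cdot V$ with $T(t)$ bounded and measurable. So all values of
  a single structure lie in one $K_\bC$-orbit. Secondly, the action of any
  $T\in\fr k_\bC$ at a point of $\mathcal J_0$ is the velocity of a curve in
  $\mathcal J_0$. A closed set with this property is invariant under the
  flow of $T$, see \cite{Br}. So $\mathcal J_0$ is $K_\bC$-invariant.

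  A closed orbit in $\mathcal J_0$ is a point. Indeed, $K$ is transitive on
  it, so a structure with values in it has constant $s^*$. This structure is
  standard by \eqref{star} and Theorem \ref{structures}, and therefore
  K\"ahler. Thus $\nu=0$ and $[V,V]=0$.

  \emph{Step 3. The semisimple part $K'$ of $K_\bC$ acts trivially on
  $\mathcal J_0$.}
  Embed $\mathcal J$ equivariantly in a projective space
  $\mathbb P(E_0\oplus E_1)$, where $E_0$ consists of the $K'$-fixed vectors
  and $E_1$ is its invariant complement. Suppose that some point of
  $\mathcal J_0$ is not in $\mathbb P(E_0)$. A translate of it has a non-zero
  component of some non-zero weight of $K'$. Its limit under a suitable
  one-parameter subgroup then lies in $\mathbb P(E_1)$. So the closure of its
  orbit meets $\mathbb P(E_1)$, and the intersection contains a closed orbit.
  This contradicts Step 2, as $K'$ has no fixed point in $\mathbb P(E_1)$.

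  \emph{Step 4. Reduction to dimension four.}
  Suppose that there is a strict structure. Its orbit has positive
  dimension. By Step 3 it is the orbit of a torus, so its closure contains a
  one-dimensional orbit $\cO$. Let $\om$ be a structure with values in $\cO$;
  it is strict. For $V\in\cO$, the stabiliser in $\fr k_\bC$ is
  $[V,V]^\perp$. It is algebraic and contains the semisimple part, so it is
  stable under conjugation with respect to $\fr k$. Hence
  \[
    [Z,W]=\tau(Z,W)\,T,\qquad\nu(Z,W)=\tau(Z,W)\,\nu_0,\qquad
    \cO=\exp(\bC T)V
  \]
  with non-zero $T\in\fr k$, $\nu_0\in\bar V$ and $\tau\in\Lambda^2V^*$. By
  \eqref{cyclic}, $\ip{\nu_0}{\cdot}\wedge\tau=0$. So $\tau$ is decomposable,
  and $V'=\{U\in V:[U,V]=0\}$ has codimension two in $V$. The Jacobi identity
  gives $[T,V']=0$. Thus $V'$ is the same subspace for all points of $\cO$,
  and it is $K$-invariant.

  It follows that $M=M^4\times M'$, where $V'\oplus\bar V'$ is the
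  complexified tangent space of $M'$ and $J$ is parallel on $TM'$. Since
  $\om$ is closed, it is the product of a K\"ahler structure on $M'$ and a
  strict structure on $M^4$. The orthogonal complex structures on $T_oM^4$
  with the orientation of the latter form a two-sphere, in which $\cO$ is
  open. By Step 3, $K$ acts on this sphere by rotations about an axis. A
  fixed point gives a K\"ahler structure on $M^4$ with the same orientation.
  This contradicts Lemma \ref{four}.
\end{proof}

\begin{theorem}\label{strictthm}
  Let $M=M_-\times\bR^d\times M_+$ be a simply connected symmetric space.
  Some open subset of $M$ admits a strictly almost K\"ahler structure if and
  only if conditions (a) and (b) of Theorem \ref{existence} hold and $M_-$
  has an irreducible factor which is not a complex hyperbolic space. In this
  case $M$ admits a homogeneous strict structure.
\end{theorem}

\begin{proof}
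  The conditions are necessary by Theorem \ref{existence} and Propositions
  \ref{extension} and \ref{rigid}. Assume that they hold. If $M_-$ is not
  Hermitian, then $M$ is not K\"ahler and every standard structure is strict.
  If $M_-$ is Hermitian, then $\ell=r$ and all $m_i=1$. The choices of the
  points $S_i$ give $2^r$ standard structures on $M_-$. A space with $f$
  irreducible factors, all Hermitian of non-compact type, has $2^f$ K\"ahler
  structures, and here $f<r$. So one of the standard structures is strict,
  and we take its product with a K\"ahler structure on $\bR^d\times M_+$.
\end{proof}

For irreducible spaces, which are Einstein, table \ref{data} gives the
following list.

\begin{corollary}
  An irreducible symmetric space admits a local strictly almost K\"ahler
  structure if and only if it is of non-compact type and is one of the
  following:
  \begin{enumerate}[(i)]
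  \item a Hermitian symmetric space of rank at least two;
  \item $\mathrm{SL}(n,\bR)/\mathrm{SO}(n)$ with $n\ge5$ and
    $n\equiv1,2\pmod 4$;
  \item $\mathrm{SL}(n,\bC)/\mathrm{SU}(n)$ with $n\ge3$ odd;
  \item $\mathrm{SO}_0(p,q)/(\mathrm{SO}(p)\times\mathrm{SO}(q))$ with
    $3\le p\le q$, where $p$ is even or $q=p+1$;
  \item the space belonging to $\fr g_{2(2)}$, $\fr f_{4(4)}$,
    $\fr e_{6(6)}$, $\fr e_{6(2)}$, $\fr e_{7(7)}$, $\fr e_{7(-5)}$,
    $\fr e_{8(8)}$ or $\fr e_{8(-24)}$.
  \end{enumerate}
\end{corollary}

\section{Appendix}

Table \ref{data} lists, for every non-compact simple Lie algebra, the excess
and the spheres required in condition (b) of Theorem \ref{existence}. It is
obtained from the restricted root systems and multiplicities in
\cite[Ch.~X]{He} as follows. The cascade has $\ell=r$ elements, except in
type $A_r$, where $\ell=\lfloor(r+1)/2\rfloor$, in type $D_r$ with $r$ odd,
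where $\ell=r-1$, and in type $E_6$, where $\ell=4$. All its roots have
maximal length, except for one short root in type $G_2$ and in type $B_r$
with $r\ge3$ odd.

\begin{table}[ht]
  \caption{Excess and required spheres}\label{data}
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{|l|c|c|}
    \hline
    Lie algebra & Excess & Spheres\\ \hline\hline
    $\fr{su}(p,q)$, $\fr{sp}(n,\bR)$, $\fr{so}^*(2n)$, $\fr e_{6(-14)}$,
    $\fr e_{7(-25)}$ & $0$ & none\\ \hline
    $\fr{sl}(n,\bR)$ & $\lfloor(n-1)/2\rfloor$ & none\\ \hline
    $\fr{sl}(n,\mathbb H)$ & $\lfloor(n-1)/2\rfloor$
    & $(S^3)^{\lfloor n/2\rfloor}$\\ \hline
    $\fr{sp}(p,q)$, $p\le q$ & $0$ & $(S^2)^p$\\ \hline
    $\fr{so}(p,q)$, $p\le q$, with $p$ even or $q=p+1$ & $0$ & none\\ \hline
    $\fr{so}(p,p)$, $p$ odd & $1$ & none\\ \hline
    $\fr{so}(p,p+2)$, $p$ odd & $-1$ & none\\ \hline
    $\fr{so}(p,q)$, $p$ odd, $q\ge p+3$ & $0$ & $S^{q-p-1}$\\ \hline
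    $\fr g_{2(2)}$, $\fr f_{4(4)}$, $\fr e_{6(2)}$, $\fr e_{7(7)}$,
    $\fr e_{7(-5)}$, $\fr e_{8(8)}$, $\fr e_{8(-24)}$ & $0$ & none\\ \hline
    $\fr e_{6(6)}$ & $2$ & none\\ \hline
    $\fr e_{6(-26)}$ & $1$ & $S^7$\\ \hline
    $\fr f_{4(-20)}$ & $0$ & $S^6$\\ \hline
    $\fr{sl}(n,\bC)$, $n$ odd & $0$ & none\\ \hline
    $\fr{sl}(n,\bC)$, $n$ even & $-1$ & none\\ \hline
    $\fr{so}(2r,\bC)$, $r$ odd & $2-r$ & none\\ \hline
    $\fr e_6^{\bC}$ & $-2$ & none\\ \hline
    other complex simple algebras of rank $r$ & $-r$ & none\\ \hline
  \end{tabular}
\end{table}

\begin{thebibliography}{CDDHO}

\bibitem[AD]{AD} V.~Apostolov, T.~Dr\u aghici, \emph{The curvature and the
  integrability of almost-K\"ahler manifolds: a survey}, Fields Inst.
  Commun. 35 (2003), 25--53; arXiv:math/0302152.

\bibitem[ADM]{ADM} V.~Apostolov, T.~Dr\u aghici, A.~Moroianu, \emph{A
  splitting theorem for K\"ahler manifolds whose Ricci tensors have constant
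  eigenvalues}, Internat. J. Math. 12 (2001), 769--789.

\bibitem[Ar]{Ar} J.~Armstrong, \emph{An ansatz for almost-K\"ahler, Einstein
  4-manifolds}, J. Reine Angew. Math. 542 (2002), 53--84.

\bibitem[Be]{Be} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BW]{BW} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete
  subgroups, and representations of reductive groups}, 2nd ed., Amer. Math.
  Soc., 2000.

\bibitem[Br]{Br} H.~Brezis, \emph{On a characterization of flow-invariant
  sets}, Comm. Pure Appl. Math. 23 (1970), 261--263.

\bibitem[Ca]{Ca} E.~Calabi, \emph{Isometric imbedding of complex manifolds},
  Ann. of Math. 58 (1953), 1--23.

\bibitem[CDDHO]{CDDHO} D.~Catalano, F.~Defever, R.~Deszcz, M.~Hotlo\'s,
  Z.~Olszak, \emph{A note on almost K\"ahler manifolds}, Abh. Math. Sem.
  Univ. Hamburg 69 (1999), 59--65.

\bibitem[Go]{Go} S.~I.~Goldberg, \emph{Integrability of almost Kaehler
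  manifolds}, Proc. Amer. Math. Soc. 21 (1969), 96--100.

\bibitem[Gr]{Gr} A.~Gray, \emph{Curvature identities for Hermitian and almost
  Hermitian manifolds}, T\^ohoku Math. J. 28 (1976), 601--612.

\bibitem[He]{He} S.~Helgason, \emph{Differential geometry, Lie groups, and
  symmetric spaces}, Academic Press, 1978.

\bibitem[HL]{HL} L.~Hern\'andez-Lamoneda, \emph{Curvature vs.\ almost
  Hermitian structures}, Geom. Dedicata 79 (2000), 205--218.

\bibitem[Kor]{Kor} A.~Kor\'anyi, \emph{Geometric properties of
  Heisenberg-type groups}, Adv. Math. 56 (1985), 28--38.

\bibitem[Ko]{Ko} B.~Kostant, \emph{The cascade of orthogonal roots and the
  coadjoint structure of the nilradical of a Borel subgroup of a semisimple
  Lie group}, Mosc. Math. J. 12 (2012), 605--620.

\bibitem[Mo]{Mo} G.~D.~Mostow, \emph{On maximal subgroups of real Lie
  groups}, Ann. of Math. 74 (1961), 503--517.

\bibitem[Nu]{Nu} \emph{A nullity condition on locally conformally almost
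  K\"ahler manifolds}, preprint, arXiv:2612.43012.

\bibitem[Og]{Og} T.~Oguro, \emph{Examples of non-K\"ahler almost K\"ahler
  symmetric spaces}, C. R. Acad. Bulgare Sci.

\bibitem[OS1]{OS1} T.~Oguro, K.~Sekigawa, \emph{Non-existence of almost
  K\"ahler structure on hyperbolic spaces of dimension $2n$ $(\ge4)$}, Math.
  Ann. 300 (1994), 317--329.

\bibitem[OS2]{OS2} T.~Oguro, K.~Sekigawa, \emph{Almost K\"ahler structures on
  the Riemannian product of a 3-dimensional hyperbolic space and a real
  line}, Tsukuba J. Math. 20 (1996), 151--161.

\bibitem[Ol]{Ol} Z.~Olszak, \emph{A note on almost Kaehler manifolds}, Bull.
  Acad. Polon. Sci. 26 (1978), 139--141.

\bibitem[OV]{OV} A.~L.~Onishchik, E.~B.~Vinberg (eds.), \emph{Lie groups and
  Lie algebras III}, Encyclopaedia Math. Sci. 41, Springer, 1994.

\bibitem[Se]{Se} K.~Sekigawa, \emph{On some compact Einstein almost K\"ahler
  manifolds}, J. Math. Soc. Japan 39 (1987), 677--684.

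\bibitem[Wo]{Wo} J.~A.~Wolf, \emph{Stepwise square integrable
  representations of nilpotent Lie groups}, Math. Ann. 357 (2013), 895--914.

\end{thebibliography}

\end{document}
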